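# Critical Thickness and Maximal Current of Compressed DNA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Direct measurements have found DNA to be a conductor in some experiments [1] and an insulator in others, even for ordered base sequences [2]. Kasumov and Klinov [3] traced the difference to compression by the substrate: molecules 2.4 nm thick conducted, and molecules 1.1 nm thick did not. This comparison gives no threshold, and it leaves open whether better contacts could make a thin molecule conduct. Here we answer both questions for a tight-binding helix with linear response to strain. We find an exact expression for the largest current that *any* contacts, including interacting and superconducting ones, can drive through a molecule. For a long ordered helix with generic twist, this current falls linearly to zero at a critical thickness. Below that thickness it is exponentially small in the length. Neither denaturation nor random disorder is needed.

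---

Consider a homopolymer such as poly(dG)-poly(dC), with one orbital per base pair, native diameter $D$, twist angle $\Omega$ and hopping $t_B>0$. It is compressed uniformly, at fixed twist, to thickness $d$, so the strain is $s=1-d/D$. We take the site energies $\varepsilon_n$, and the hoppings $t_n$ from $n$ to $n+1$, to be linear in the transverse strain tensor. In the frame of base pair $n$ this tensor is rotated by $n\Omega$. Any linear function of it is therefore a constant plus a harmonic of frequency $\omega=2\Omega$. Up to a shift of energy, the most general such Hamiltonian $H$ has

$$\varepsilon_n=2\lambda\cos(x+n\omega),\qquad t_n=t+2\mu\cos\big(x+(n+\tfrac12)\omega+\delta\big).\tag{1}$$

Here $t=t_B+g_0s$, $\lambda=g_1s\ge0$ and $\mu=g_2s\ge0$. The $g_i$ and $\delta$ are material constants, and $x$ gives the orientation on the substrate. We assume $t>2\mu$, so that no bond is broken.

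The molecule occupies sites $0,\dots,N+1$, and we call $1,\dots,N$ its interior. By *contacts* we mean any additional many-body Hamiltonian that commutes with the interior electron operators, together with any initial state. It may contain electrodes, an external circuit, interactions, phonons, pairing and time-dependent fields. Let $I_{\max}(N)$ be the supremum of the long-time average current over all contacts, with both spins counted.

Our first result holds for any base sequence and any deformation. Let $P$ project on the interior and $P_0$ on site 0. Then

$$I_{\max}(N)=\frac{2e}{\hbar}C_N,\qquad C_N=\frac12\inf_{X=X^\dagger=PXP}\big\|[H,P_0+X]\big\|_1,\tag{2}$$

where $\|\cdot\|_1$ is the trace norm. This remains true with several orbitals per site.

With one orbital, $t_n>0$ and $N\ge2$, we also have

$$C_N^2\le\frac{2(t_0+t_N)}{\pi}\int_{-\infty}^{\infty}\frac{dE}{\|T_N(E)\|}.\tag{3}$$

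The transfer matrix $T_N\in SL(2,\mathbb R)$ maps $U_0$ to $U_N$, where $U_n=\sqrt{t_n}\,(u_{n+1},u_n)$ and $Hu=Eu$ in the interior.

The second result is the thickness law for the helix (1). Put

$$w=\tfrac12|\lambda+2\mu e^{i\delta}|+\tfrac12|\lambda-2\mu e^{i\delta}|.$$

Since $w$ is proportional to $s$, we have $t-w=t_B-\kappa s$ with a material constant $\kappa$. Suppose $\kappa>t_B$, and set $d_c=D(1-t_B/\kappa)$.

**(a)** If $d>d_c$, then for every length, twist and orientation

$$I_{\max}(N)\ \ge\ I_\infty=\frac{8e\,t_B}{h}\,\frac{d-d_c}{D-d_c}.\tag{4}$$

For almost every twist and every orientation, $I_{\max}(N)$ decreases to exactly $I_\infty$ as $N\to\infty$.

**(b)** If $d<d_c$, then for almost every twist and orientation $I_{\max}(N)$ decays exponentially in $N$.

**(c)** If $d<d_c$ and $\mu=0$, then for almost every twist and orientation

$$I_{\max}(N)=\frac{et}{\hbar}\,(t/\lambda)^{N/2+o(N)}.\tag{5}$$

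Two independent, suitably tuned wide-band electrodes attain this exponent.

We begin with the proof of (2). Let $\rho$ be the spin-averaged one-electron density matrix of the molecule. By the Pauli principle, $0\le\rho\le1$ in every many-body state. The current through the first bond is $(2e/\hbar)\operatorname{Tr}\rho J$, with $J=-i[H,P_0]$.

The contacts commute with interior observables, so the time derivative of the bounded quantity $\operatorname{Tr}\rho X$ is $\hbar^{-1}\operatorname{Tr}\rho\,i[H,X]$. Its long-time average vanishes. In the average current we may thus replace $J$ by $J_X=-i[H,P_0+X]$. This matrix is Hermitian and traceless, so

$$\max_{0\le\rho\le1}\,(\pm\operatorname{Tr}\rho J_X)=\tfrac12\|J_X\|_1 .$$

Hence $I_{\max}\le(2e/\hbar)C_N$.

Conversely, the matrices $\rho$ form a compact convex set, and the minimax theorem gives $C_N=\max_\rho\inf_X\operatorname{Tr}\rho J_X$. The inner infimum is $-\infty$ unless $P[H,\rho]P=0$. Therefore

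$$C_N=\max\{\operatorname{Tr}\rho J:\ 0\le\rho\le1,\ P[H,\rho]P=0\}.\tag{6}$$

It remains to build contacts that sustain a maximizer. Mixing it with an arbitrarily small amount of the matrix $\frac12$, we may assume $0<\rho<1$. For interior vectors $u$, define $H_1\sqrt\rho\,u=\sqrt\rho\,Hu$. The constraint in (6) says that $H_1$ is symmetric on its domain, so it extends to a Hermitian matrix. Define $H_2$ in the same way from $1-\rho$.

Embed the molecule in a space of twice its dimension by the isometry $Vu=(\sqrt\rho\,u,\sqrt{1-\rho}\,u)$. The Hermitian matrix $H_1\oplus H_2-VHV^\dagger$ annihilates the embedded interior, so it is an admissible external circuit. Fill the first summand and leave the second empty. This state is stationary, and its restriction to the molecule is $\rho$. This proves (2).

We need three properties of $C_N$. It is nonincreasing in $N$, because $X$ can be extended by zero. It is upper semicontinuous in $H$, being an infimum of continuous functions. Finally, if $|\Sigma|$ is the Lebesgue measure of the spectrum of the infinite one-orbital chain,

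$$\lim_{N\to\infty}C_N\le|\Sigma|/2\pi.\tag{7}$$

To obtain (7) we use a theorem of Voiculescu [4]. For a bounded self-adjoint $H$ with absolutely continuous multiplicity $m(E)$, there are finite-rank operators $0\le Y_j\uparrow1$ with $\|[H,Y_j]\|_1\to\pi^{-1}\int m\,dE$. For the half-infinite chain, $m\le1$, and $m=0$ outside $\Sigma$. Take $X=PY_jP$. Then

$$\lim_{N\to\infty}\|P_0+X-Y_j\|_1\le2\|(1-Y_j)P_0\|_1 .$$

The right side tends to zero as $j\to\infty$, which gives (7).

We turn to the thick molecule. Statement (a) says that $C_N$ is bounded below by, and converges to, $W/2\pi$, where $W=4(t-w)>0$. We follow the reflection method of Refs. [5,6], in the dual basis used in Ref. [7]. Define

$$c(\theta)=\lambda+2\mu e^{i\delta}\cos\theta=(A+Be^{i\theta})(A+Be^{-i\theta}),\qquad|A|\ge|B|,$$

$$\tau(y)=\tfrac12\Big(y+\sqrt{y^2-4\mu^2}\Big),\qquad\gamma=\ln\frac{\tau(w)}{\tau(t)}.$$

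From $A^2+B^2=\lambda$ and $AB=\mu e^{i\delta}$ we get $|A|^2+|B|^2=w$ and $|A|^2=\tau(w)$. With brackets denoting the average over $x$, $\langle\ln t_n\rangle=\ln\tau(t)$. The sign of $\gamma$ is that of $d_c-d$.

First let $\omega=2\pi p/q$ in lowest terms, with $p$ even and $q\ge3$ odd. Let $H(x,k)$ be the $q\times q$ Bloch matrix for $u_{n+q}=e^{iqk}u_n$. In the basis of plane waves $e^{i(k+m\omega)n}$ it is a ring with site energies $2t\cos(k+m\omega)$ and hoppings $e^{ix}c(k+(m+\frac12)\omega)$.

In the original basis, the characteristic polynomial depends on $k$ only through the term $-2\cos(qk)\prod_{n=1}^q t_n$. In the plane-wave basis, it depends on $x$ only through the product of hoppings around the ring. Together these facts give a Chambers relation,

$$\det(E-H(x,k))=\Delta(E)-F(x,k),$$

$$F=2a\cos qk+2\operatorname{Re}\Big[e^{iqx}\prod_{m=1}^q c\big(k+(m+\tfrac12)\omega\big)\Big].$$

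Here $\Delta$ is a monic polynomial independent of $x$ and $k$, and $a=\langle\prod t_n\rangle\ge\tau(t)^q$ by Jensen's inequality. At $k=0$ and $k=\pi$, the product of the $c$'s has modulus $b_\pm=|A^q\pm B^q|^2\le4\tau(w)^q$, respectively.

At fixed $x$ the spectrum is $\Delta^{-1}[F(x,\pi),F(x,0)]$, and $F(x,0)-F(x,\pi)=4\prod t_n>0$. The full range of $F$ is $\Lambda=[-2a-2b_-,\,2a+2b_+]$. Put

$$y_+=\min_xF(x,0)=2a-2b_+,\qquad y_-=\max_xF(x,\pi)=-2a+2b_- .$$

For $y\in\Lambda$, the roots $E_1\ge\dots\ge E_q$ of $\Delta(E)=y$ are real. In the interior of $\Lambda$ they are simple, since a multiple root would become complex under a small change of $y$. They move alternately up and down as $y$ increases. Thus $Z(y)=\sum_j(-1)^{j-1}E_j(y)$ is increasing, and its increment over an interval is the measure of that interval's preimage. We claim that

$$Z(y_+)-Z(y_-)=4t-2|c(0)|-2|c(\pi)|=W.\tag{8}$$

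By continuity in $\lambda$ we may assume $b_\pm\neq0$. Then $y_\pm$ are interior points of $\Lambda$ for all $t>2\mu$.

The value $y_+$ corresponds to the ring with $k=0$ and flux $\pi$. Choose a gauge in which every hopping is positive except the one opposite site 0, which equals $-|c(0)|$. The ring is now symmetric under $m\to-m$. Let $e_1>e_2>\dots$ be its even eigenvalues and $o_1>o_2>\dots$ its odd ones.

The odd block is obtained from the even block by deleting site 0 and raising the last diagonal entry by $2|c(0)|$. Interlacing gives $o_j\ge e_{j+1}$. As $t\to\infty$, the ratios $e_j/t$ and $o_j/t$ tend to the $j$th and $(j+1)$th largest of the distinct numbers $2\cos m\omega$, $0\le m\le(q-1)/2$. So $e_j>o_j$ for large $t$. The eigenvalues never meet, so this holds for all $t>2\mu$.

The parities therefore alternate, and $Z(y_+)$ is the difference of the traces of the two blocks, namely $2t-2|c(0)|$. The value $y_-$ corresponds to $k=\pi$ and zero flux. Since $q$ is odd, the negative of that matrix is a ring of the kind just treated, with $c(\theta+\pi)$ in place of $c(\theta)$. Hence $Z(y_-)=-2t+2|c(\pi)|$, and (8) follows.

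For every $x$, the spectrum thus contains the set $\Delta^{-1}[y_-,y_+]$, of measure $W$. The projector on right-moving Bloch states, restricted to the molecule, is admissible in (6). Each band contributes its width divided by $2\pi$ to $\operatorname{Tr}\rho J$. So $C_N\ge W/2\pi$. Our fractions $p/q$ are dense, and upper semicontinuity extends this bound to every twist. This proves (4).

For the matching upper bound, consider $S=\Delta^{-1}(\Lambda)$, the union of the spectra over $x$. It consists of at most $q$ intervals inside $[-R,R]$, where $R=2t+4\mu+2\lambda$. We use two standard facts of potential theory [8]. The equilibrium measure of $S$ is the pullback under $\Delta$ of the arcsine law on $\Lambda$. On $S$, its density is at least that of the larger set $[-R,R]$, and hence at least $1/\pi R$. A subinterval $\Lambda'$ has arcsine measure at most $\sqrt{|\Lambda'|/|\Lambda|}$, so

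$$|\Delta^{-1}(\Lambda')|\le\pi R\sqrt{|\Lambda'|/|\Lambda|}.\tag{9}$$

Each component of $\Lambda\setminus[y_-,y_+]$ has relative length at most $b_\pm/a\le4e^{\gamma q}$. Therefore $|S|\le W+4\pi Re^{\gamma q/2}$, with $\gamma<0$.

The union of the spectra over $x$ is Hölder continuous in $\omega$, with exponent $\frac12$, in the Hausdorff distance [6,9]. For almost every $\omega$ there are fractions of our type with $q\to\infty$ and $q^2|\omega-2\pi p/q|\to0$ [10]. Along them,

$$|\Sigma|\le W+4\pi Re^{\gamma q/2}+\mathrm{const}\cdot q\,|\omega-2\pi p/q|^{1/2}\ \longrightarrow\ W .$$

With (7), this completes (a).

For the thin molecule we first prove (3). The idea is to choose $X$ so that it assigns each eigenstate to the end where that state has more weight. Let $\varphi_k$ be real solutions of the interior equations, with energies $E_k$, and write $p_k=P\varphi_k$. Suppose that

$$\sum_k|p_k\rangle\langle p_k|=P,\qquad\sum_k\varphi_k(0)|p_k\rangle\ \text{ is a multiple of }|1\rangle .\tag{10}$$

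Take $X=\sum_kf_k|p_k\rangle\langle p_k|$ with $0\le f_k\le1$. The interior equations read

$$PHP|p_k\rangle=E_k|p_k\rangle-t_0\varphi_k(0)|1\rangle-t_N\varphi_k(N+1)|N\rangle .$$

Together with (10), they give $[H,P_0+X]=M-M^\dagger$, where

$$\begin{aligned}M={}&t_0\sum_k(1-f_k)|p_k\rangle\big(\varphi_k(1)\langle0|-\varphi_k(0)\langle1|\big)\\&+t_N\sum_kf_k|p_k\rangle\big(\varphi_k(N+1)\langle N|-\varphi_k(N)\langle N+1|\big).\end{aligned}$$

Thus $C_N\le\|M\|_1$. The matrix $M$ is a sum of four rank-one terms, and (10) implies $\|\sum z_kp_k\|^2\le\sum|z_k|^2$. Let $\alpha_k=|U_0|$ and $\beta_k=|U_N|$ for the solution $\varphi_k$. The Cauchy–Schwarz inequality gives

$$C_N^2\le2(t_0+t_N)\sum_k\big[(1-f_k)^2\alpha_k^2+f_k^2\beta_k^2\big]=2(t_0+t_N)\sum_k\frac{\alpha_k^2\beta_k^2}{\alpha_k^2+\beta_k^2},\tag{11}$$

where we have chosen $f_k=\alpha_k^2/(\alpha_k^2+\beta_k^2)$.

Apply (11) to the normalized eigenvectors of the interior with boundary conditions $u_0=u_1\tan\xi$ and $u_{N+1}=u_N\tan\xi'$. They satisfy (10), and perturbation theory gives $dE_k/d\xi=\alpha_k^2$. Also $\alpha_k/\beta_k=|T_N(E_k)^{-1}\hat n|$, where $\hat n=(\sin\xi',\cos\xi')$.

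At fixed $\xi'$, all but finitely many real energies are eigenvalues for exactly one $\xi\in(-\pi/2,\pi/2)$. The average of the last sum in (11) over $\xi$ is therefore

$$\frac1\pi\int\frac{dE}{1+|T_N(E)^{-1}\hat n|^2}.$$

The average of this integrand over $\xi'$ is $(\|T_N\|+\|T_N\|^{-1})^{-1}$. This proves (3).

Now let $d<d_c$, so that $\gamma>0$. We bound the growth of $T_N$ by Herman's method [11]. The determinant $\mathcal D_N=\det(E-H)$ on the interior obeys

$$\mathcal D_n=(E-\varepsilon_n)\mathcal D_{n-1}-t_{n-1}^2\mathcal D_{n-2}.$$

Its highest harmonic in $x$ is $(-1)^Ne^{i\omega N(N+1)/2}\ell_Ne^{iNx}$, where $\ell_n=\lambda\ell_{n-1}-\mu^2e^{2i\delta}\ell_{n-2}$. Thus

$$\sum_{n\ge0}\ell_nz^n=\frac1{(1-A^2z)(1-B^2z)},$$

and $\limsup|\ell_N|^{1/N}=\tau(w)$. Jensen's formula gives $\langle\ln|\mathcal D_N|\rangle\ge\ln|\ell_N|$. One entry of $T_N$ is $\sqrt{t_N/t_0}\,\mathcal D_N/(t_1\cdots t_N)$, so the Lyapunov exponent is at least $\gamma$. By subadditivity, $\langle\ln\|T_N(E)\|\rangle\ge\gamma N$ for all $N$ and $E$.

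We next use the large deviation theorem for analytic Jacobi matrices [12]. For almost every $\omega$ and each $\eta>0$, the set of $x$ where $\ln\|T_N\|$ differs from its mean by more than $\eta N$ has measure at most $e^{-c_1N}$. Here $c_1>0$, $N$ is large, and the estimate is uniform on bounded energy intervals.

With $\eta=\gamma/2$, we get $\langle\|T_N\|^{-1}\rangle\le e^{-\gamma N/2}+e^{-c_1N}$ for $|E|\le2R$. For $|E|>2R$, we have $|\mathcal D_N|\ge(|E|/2)^N$ and $t_n\le R/2$, so these energies contribute $O(2^{-N})$ to (3). Hence $\langle C_N^2\rangle$ decays exponentially. Markov's inequality and the Borel–Cantelli lemma give (b).

For $\mu=0$, $H$ is the almost Mathieu operator and $\gamma=\ln(\lambda/t)$. For Diophantine $\omega/2\pi$ and almost every $x$, the infinite chain has an orthonormal eigenbasis $\varphi_k$, and [13]

$$\Big\langle\sum_k|\varphi_k(0)\varphi_k(n)|\Big\rangle=e^{-\gamma n+o(n)} .$$

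This basis satisfies (10), and each term of the last sum in (11) is at most $\alpha_k\beta_k/2$. Thus $\langle C_N^2\rangle\le e^{-\gamma N+o(N)}$. The Borel–Cantelli lemma gives the upper bound in (5).

For the lower bound let $l=\lfloor N/2\rfloor$, and take norms over sites $0,\dots,N+1$. Since $\sum_k\varphi_k(l)^2=1$ and $\sum_k\|\varphi_k\|^2=N+2$, some eigenvector can be rescaled to a solution $u$ with $u_l=1$ and $\|u\|^2\le N+2$. Let $v$ be the solution at the same energy $E$ with $v_l=0$ and $v_{l+1}=1$.

Transfer matrices over $n$ steps are bounded by $e^{\gamma n+o(n)}$, uniformly in $x$ and in $E\in\Sigma$ [14]. So $\|v\|\le e^{\gamma N/2+o(N)}$. The unit vector $\psi=(u/\|u\|-iv/\|v\|)/\sqrt2$ gives an admissible $\rho=|\psi\rangle\langle\psi|$ in (6). Its current is the same on every bond:

$$j=2t\operatorname{Im}(\bar\psi_{n+1}\psi_n)=\frac{t}{\|u\|\,\|v\|}\ge t\,e^{-\gamma N/2-o(N)} .$$

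This proves (5).

Ordinary electrodes deliver at least a quarter of this current. Tune the two end-site energies and the wide-band couplings so that the effective Hamiltonian $K$ has end entries

$$K_{00}=\overline{E-t\psi_1/\psi_0},\qquad K_{N+1,N+1}=E-t\psi_N/\psi_{N+1}.$$

Their imaginary parts are $-\Gamma_L/2$ and $-\Gamma_R/2$, with $\Gamma_L|\psi_0|^2=\Gamma_R|\psi_{N+1}|^2=j$. Then $(E-K)\psi=i\Gamma_L\psi_0|0\rangle$. For $\eta>0$, put $G=(E+i\eta-K)^{-1}$ and $\chi=G\psi$, so that

$$\psi=i\Gamma_L\psi_0\,G|0\rangle+i\eta\chi.\tag{12}$$

The imaginary part of $\langle\chi|\psi\rangle$ gives $\eta\|\chi\|^2+\frac12\Gamma_R|\chi_{N+1}|^2\le\|\chi\|$, whence $\Gamma_R|\chi_{N+1}|^2\le1/2\eta$. By the last component of (12), the transmission amplitude $\mathcal A=\sqrt{\Gamma_L\Gamma_R}\,G_{N+1,0}$ obeys $|\mathcal A(E+i\eta)|\ge1-\sqrt{\eta/2j}$.

The amplitude is analytic in the upper half-plane and decays at infinity. Cauchy's formula therefore gives $\int|\mathcal A|^2dE\ge4\pi\eta\,|\mathcal A(E+i\eta)|^2$. With $\eta=j/2$, the large-bias Landauer current $(2e/h)\int|\mathcal A|^2dE$ is at least $(2e/\hbar)\,j/4$. This completes (c).

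An exactly commensurate twist rounds the transition. For the fractions used above, $4\prod t_n\le16\tau(t)^q$, by the same factorization as for $c$. Also $|\Lambda|\ge2b_++2b_-\ge4\tau(w)^q$. Equations (7) and (9) then give $\lim C_N\le Re^{-\gamma q/2}$ below $d_c$. A helix with 10.5 base pairs per turn has $p/q=4/21$, so its residual current is suppressed by the factor $e^{-10.5\gamma}$.

We now compare with earlier work. Ref. [3] attributed the insulating state to the breakup of the duplex into disordered strands. Statement (b) shows that an intact, regularly twisted stack can already be an insulator. Effects of stretching and adsorption have been computed for particular structures [15]. Harmonic modulation of a helix by a transverse electric field, and the resulting localization, were studied numerically in Ref. [16].

The chain (1) was introduced, without reference to DNA, by Liu, Ghosh and Chong [7]. They obtained $W$ as a lower bound on the measure of its spectrum. They inferred the boundary $w=t$ from the vanishing of that bound and from numerics. The case $\delta=0$ goes back to Refs. [5,6]. Here $W$ is shown, for every $\delta$, to fix the limiting current exactly.

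The closest transport results are those of Bruneau, Jakšić, Last and Pillet [17]. For noninteracting reservoirs, they related the conductance of long samples to absolutely continuous spectrum and transfer matrices, and found the optimal conductance of a periodically repeated sample. Equations (2) and (3) hold at finite length and for arbitrary many-body contacts. The infimum in (2) is a form of Voiculescu's condenser modulus [4], and averaging over boundary conditions is a standard device [18]. To our knowledge, the identification of that modulus with a maximal current, the bound (3) and the laws (a)–(c) are new. The exponent $\gamma/2$ in (5) is a quarter of the usual fixed-energy transmission exponent $2\gamma$. Tuned contacts thus help exponentially, but they cannot restore conduction.

These are theorems about a model. It omits interactions, phonons and the voltage drop inside the molecule, and it extends linear response to large strain. The point $d=d_c$ is not treated, and the exact exponent is proved only for $\mu=0$. The law (4) concerns ordered sequences, as in Ref. [2]. For the $\lambda$-DNA of Ref. [3], only (2) and (3) apply.

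We have not calculated $\kappa$. For the illustrative values $t_B=0.08$ eV and $D=2$ nm, the prefactor in (4) is about 25 µA, and a molecule 1.1 nm thick lies below $d_c$ once $\kappa$ exceeds 0.18 eV. Within the model, we conclude that thickness alone decides whether a long ordered helix with generic twist can serve as a wire: above $d_c$ it can carry the current (4), and below $d_c$ no contacts can make it conduct.
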